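\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\osc}{\mathrm{osc}}
\def\qed{\hfill\hbox{\vrule width6pt height7pt depth1pt}\bigskip}

\begin{document}

\begin{center}
\textbf{\Large Verification Theorems for $C^{0,1}$ Solutions of Degenerate HJB Equations: the Sharp Regularity Threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\textbf{A.M.S. Subject Classification}: Primary: 49L25, 60H05, 93E20. Secondary: 35K65, 60H10, 93B52.

\vspace{3mm}

\textbf{Abstract.} We study the optimal control of finite dimensional diffusions whose noise is uncontrolled and may degenerate. Gozzi and Russo proved a verification theorem for $C^{0,1}$ strong solutions $v$ of the HJB equation, provided that either a Girsanov condition holds or the gradients of the approximating solutions converge. We remove both conditions, allow viscosity solutions, and only ask the diffusion coefficient $B$ to be $\frac12$-H\"older in space. More generally, if $B$ has modulus of continuity $\omega$, in a class containing the powers $r^\gamma$ with $0<\gamma\le\frac12$, it suffices that $\partial_xv$ have modulus $o(r/\omega(r)^2)$. Whenever $r/\omega(r)^2\to0$, the theorem fails with $O$ in place of $o$, even for strong solutions.

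\section{Introduction}

Our aim is to determine when a solution of the Hamilton-Jacobi-Bellman (HJB) equation that is continuous in time and $C^1$ in space ($C^{0,1}$) can be used to verify the optimality of a control. We treat finite dimensional diffusions in which the control acts on the drift alone.

Gozzi and Russo \cite[Theorem 4.9]{GR2} proved such a verification theorem for a Lipschitz diffusion coefficient $B$ and for strong solutions, that is, limits of classical ones. They need one of two further conditions. Either the controlled drift can be removed by a bounded Girsanov transformation, or the gradients of the approximating solutions converge along every controlled trajectory. When the noise degenerates, the first condition often fails and the second is hard to check. The same alternative is assumed in the recent extension by Ciccarella and Russo \cite{CR1,CR2}.

We show that neither condition is needed. The theorem holds for every $C^{0,1}$ viscosity solution as soon as $B$ is locally $\frac12$-H\"older in space, and the exponent $\frac12$ cannot be lowered. If $B$ is $\gamma$-H\"older with $0<\gamma<\frac12$, it holds for solutions with $\beta$-H\"older gradient when $2\gamma+\beta>1$, and it fails in general when $2\gamma+\beta\le1$.

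Section \ref{STATE} contains the statements and a first discussion of earlier work. After the notations of Section \ref{NOT}, we prove the verification theorem in Section \ref{PROOF}. Section \ref{FEED} deals with necessary conditions and feedbacks. The counterexample is in Section \ref{SHARP}, and Section \ref{COMP} completes the comparison with known results.

\section{The statement of the results\label{STATE}}

Fix a horizon $T<+\infty$ and a Polish control space $U$. The state equation in $\R^n$ and the cost are
\begin{equation}\label{state}
dy(s)=[F_0(s,y(s))+F_1(s,y(s),z(s))]\,ds+B(s,y(s))\,dW(s),\quad y(t)=x,
\end{equation}
\[
J(t,x;y,z)=\E\Big[\int_t^Tl(s,y(s),z(s))\,ds+\phi(y(T))\Big],
\]
where $W$ is an $m$-dimensional Brownian motion. As in \cite{GR2} we put
\[
H^0_{CV}(t,x,p;z)=\langle F_1(t,x,z),p\rangle+l(t,x,z),\qquad H^0=\inf_{z\in U}H^0_{CV}.
\]

\begin{Hypothesis}\label{hp:data}
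The maps $F_0$, $B$, $\phi$ are continuous, $F_1$ and $l$ are Borel, and $H^0$ is finite and continuous. For a fixed $k\ge0$ we have $|\phi(x)|\le C(1+|x|^k)$.
\end{Hypothesis}

We do not assume uniqueness for (\ref{state}), so we work with pairs. An \emph{admissible pair} $(y,z)$ at $(t,x)$ consists of a progressively measurable $U$-valued process $z$ and a continuous adapted solution $y$ of (\ref{state}), on some stochastic basis. We require that the drift be a.s.\ integrable on $[t,T]$ and that
\begin{equation}\label{adm}
\E\int_t^Tl^-(s,y(s),z(s))\,ds<+\infty,\qquad \E\sup_{t\le s\le T}|y(s)|^k<+\infty .
\end{equation}
The value function $V(t,x)$ is the infimum of $J$ over these pairs. With
\[
Lu=\partial_tu+\tfrac12\mathrm{Tr}[B^*\partial_{xx}u\,B],\qquad \mathcal L_0u=Lu+\langle F_0,\partial_xu\rangle,
\]
the HJB equation is
\begin{equation}\label{HJB}
\mathcal L_0v+H^0(t,x,\partial_xv)=0,\qquad v(T,\cdot)=\phi .
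\end{equation}

Let $\mathcal M$ be the class of functions $\omega:(0,\infty)\to(0,\infty)$ such that $r^{-1/2}\omega(r)$ is nonincreasing and $r^{-\delta}\omega(r)$ is nondecreasing for some $\delta\in(0,\frac12]$. We set $\omega(0)=0$. For a map $\varphi$ on a given set, $\osc(\varphi;r)$ is the supremum of $|\varphi(t,x)-\varphi(t,x')|$ over points of that set with $|x-x'|\le r$.

\begin{Hypothesis}\label{hp:mod}
There is $\omega\in\mathcal M$ such that, on every compact subset of $[0,T)\times\R^n$, as $r\to0$,
\[
\osc(B;r)=O(\omega(r)),\qquad \osc(\partial_xv;r)=o\big(r/\omega(r)^2\big).
\]
\end{Hypothesis}

If $B$ is locally $\frac12$-H\"older in $x$, uniformly in $t$, we may take $\omega(r)=\sqrt r$. Then \emph{Hypothesis \ref{hp:mod} holds for every $v\in C^{0,1}$}. If $B$ is $\gamma$-H\"older with $0<\gamma<\frac12$, it holds when $\partial_xv$ is $\beta$-H\"older in $x$ and $2\gamma+\beta>1$.

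\begin{Theorem}\label{th:main}
Assume Hypothesis \ref{hp:data}. Let $v\in C^0([0,T]\times\R^n)\cap C^{0,1}([0,T)\times\R^n)$ be a viscosity solution of (\ref{HJB}), for instance a strong solution, with $|v(t,x)|\le C(1+|x|^k)$. Assume Hypothesis \ref{hp:mod} and set
\[
\Gamma(s,x,z)=H^0_{CV}(s,x,\partial_xv(s,x);z)-H^0(s,x,\partial_xv(s,x))\ge0 .
\]
Then every admissible pair at $(t,x)$ satisfies
\begin{equation}\label{fund}
J(t,x;y,z)=v(t,x)+\E\int_t^T\Gamma(s,y(s),z(s))\,ds .
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] $v\le V$ on $[0,T]\times\R^n$;
\item[(ii)] if $\Gamma(s,y(s),z(s))=0$ for a.e.\ $s$, almost surely, then $(y,z)$ is optimal at $(t,x)$ and $v(t,x)=V(t,x)$.
\end{enumerate}
\end{Theorem}

For $\omega\in\mathcal M$ the function $r/\omega(r)^2$ is nondecreasing. If its limit at $0$ is positive, Theorem \ref{th:main} asks nothing of $\partial_xv$ beyond continuity. In the remaining case its requirement is optimal.

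\begin{Theorem}\label{th:sharp}
Let $\omega\in\mathcal M$ satisfy $r/\omega(r)^2\to0$ as $r\to0$. There are two control problems in $\R^3$ satisfying Hypothesis \ref{hp:data}, with $U=[0,1]$, continuous data and a drift independent of $(t,x)$, with the following properties. In each of them (\ref{HJB}) has a strong solution $v\in C^{0,1}([0,T]\times\R^3)$ of at most quadratic growth, and
\[
\osc(B;r)\le C\omega(r),\qquad\osc(\partial_xv;r)\le Cr/\omega(r)^2 .
\]
Statement (i) of Theorem \ref{th:main} is false in the first problem. In the second, an admissible pair with $\Gamma\equiv0$ is not optimal.
\end{Theorem}

In these examples the state equation has more than one solution for some control. Proposition \ref{pr:uniq} shows that, for bounded coefficients with $B$ uniformly continuous, pathwise uniqueness can replace Hypothesis \ref{hp:mod}.

\subsection{Other verification theorems for nonsmooth solutions}

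The earlier results can be sorted by the notion of solution they use.

\begin{itemize}
\item \emph{(Strong solutions).} The closest works are \cite{GR2} and \cite{CR1,CR2}. The latter allow coefficients that are only measurable in time and weaken the Girsanov condition to a Novikov condition. Our chain rule, Theorem \ref{th:chain}, also applies to the quasi-strong solutions of \cite{CR2}.

\item \emph{(Viscosity solutions).} The theorem of \cite{GSZ} allows control in the diffusion. It requires semiconcavity, and second order superdifferentials along the candidate trajectory. For uncontrolled noise in Hilbert spaces, de Feo and \'Swi\c{e}ch \cite{dFS} assume a semiconvex value function, while \cite{dFSW} assumes $C^{1,1}$ regularity and a Lipschitz feedback. Bouchard, Tan and Wang \cite{BTW} start from the value function itself, assumed to be $C^{0,1}$, and not from a solution of the equation.

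\item \emph{(Mild solutions).} Federico and Gozzi \cite{FG} avoid approximation through a Dynkin formula for mild solutions in Hilbert spaces.
\end{itemize}

\begin{Remark}
We treat neither controlled noise nor infinite dimensions. Moduli that decay more slowly than every power do not belong to $\mathcal M$. Hence Theorem \ref{th:main} does not contain the nondegenerate application of \cite[Section 6]{GR2}, where $B$ is merely continuous.
\end{Remark}

\section{Notations and preliminaries\label{NOT}}

Stochastic bases satisfy the usual conditions, and $\E_s$, $\mathbb P_s$ denote conditioning on $\mathcal F_s$. Matrices carry the Hilbert-Schmidt norm. A function $u$ is $C^{0,1}$ if $u$ and $\partial_xu$ are jointly continuous. Uniform convergence in probability is abbreviated u.c.p.

\begin{Definition}\label{df:sol}
We consider the equation $Lu=h$, for continuous $u$, in two senses.
\begin{enumerate}
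\item[(a)] \emph{Viscosity solution.} Here $B$ and $h$ are continuous. For every $\varphi\in C^{1,2}$ we require $L\varphi\ge h$ at interior local maxima of $u-\varphi$, and $L\varphi\le h$ at interior local minima.
\item[(b)] \emph{Quasi-strong solution} \cite{CR1,CR2}. Here $B$ is Borel and locally bounded, and $h$ is Borel and continuous in $x$. We require that there be $u_i\in C^{0,2}_{ac}$ with $u_i\to u$ locally uniformly and, for every compact $K$,
\[
\int_0^T\sup_{x\in K}|h|\,dt<+\infty,\qquad\int_0^T\sup_{x\in K}|Lu_i-h|\,dt\to0 .
\]
\end{enumerate}
\end{Definition}

The space $C^{0,2}_{ac}$ of \cite[Section 2]{CR1} consists of functions that are absolutely continuous in $t$ and $C^2$ in $x$, with some uniformity. We only use that their second space derivatives are locally bounded and that It\^o's formula holds for them, as is proved there. Case (b) is not needed for Theorem \ref{th:main}.

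Viscosity solutions of (\ref{HJB}) are defined as in (a). At a contact point, a test function has the same space gradient as $v\in C^{0,1}$. So $v$ solves the differential equation in (\ref{HJB}) in the viscosity sense if and only if it is a viscosity solution of
\begin{equation}\label{lin}
Lv=h,\qquad h(t,x):=-\langle F_0(t,x),\partial_xv(t,x)\rangle-H^0(t,x,\partial_xv(t,x)).
\end{equation}
Following \cite{GR2}, $v\in C^{0,1}([0,T]\times\R^n)$ is a \emph{strong solution} of (\ref{HJB}) if $v(T,\cdot)=\phi$ and there are $v_i\in C^{1,2}$ with $v_i\to v$ and $\mathcal L_0v_i\to-H^0(\cdot,\cdot,\partial_xv)$ locally uniformly. Viscosity solutions are stable under such limits, so strong solutions are viscosity solutions.

We rely on two known theorems. The first is the Fukushima-Dirichlet decomposition of \cite[Proposition 3.10]{GR1}.

\begin{Theorem}\label{th:FD}
Let $S$ be a continuous semimartingale with local martingale part $M$, and let $u\in C^{0,1}$. The process $u(\cdot,S)-\int\langle\partial_xu(r,S_r),dM_r\rangle$ has zero covariation with every continuous local martingale. The same is true of this process stopped at a stopping time.
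\end{Theorem}

The second combines the comparison principle with the viscosity property of the value function, for smooth data; see \cite[Chapters IV and V]{FS}.

\begin{Theorem}\label{th:DP}
Let $\bar B$, $\bar h$, $g$ be smooth and bounded, with bounded derivatives, and let $\mathcal A$ be a closed ball of matrices. Let $u$ be bounded and uniformly continuous on $[s,s']\times\R^n$, with $u(s',\cdot)\le g$ and
\[
\partial_tu+\max_{a\in\mathcal A}\tfrac12\mathrm{Tr}[(\bar B+a)^*\partial_{xx}u\,(\bar B+a)]\ge\bar h
\]
in the viscosity sense. Then
\[
u(s,x)\le\sup_{a(\cdot)}\E\Big[g(Y_{s'})-\int_s^{s'}\bar h(r,Y_r)\,dr\Big].
\]
Here $dY_r=(\bar B(r,Y_r)+a(r))\,dW_r$, $Y_s=x$, and $a(\cdot)$ ranges over the $\mathcal A$-valued processes that are progressively measurable for the filtration of $(W_r-W_s)_{r\ge s}$.
\end{Theorem}

\section{Proof of the verification theorem\label{PROOF}}

Theorem \ref{th:main} rests on the following chain rule, in which the drift is arbitrary.

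\begin{Theorem}\label{th:chain}
Let $u\in C^{0,1}([0,T)\times\R^n)$ solve $Lu=h$ in one of the senses of Definition \ref{df:sol}, and let Hypothesis \ref{hp:mod} hold with $u$ in place of $v$. Let
\[
S_s=x+\int_t^sb_r\,dr+\int_t^sB(r,S_r)\,dW_r,
\]
where $b$ is progressively measurable and $\int_t^T|b_r|\,dr<+\infty$ a.s. Then, for $t\le s<T$,
\begin{equation}\label{chain}
u(s,S_s)=u(t,x)+\int_t^sh(r,S_r)\,dr+\int_t^s\langle\partial_xu(r,S_r),dS_r\rangle .
\end{equation}
\end{Theorem}

The equation provides \emph{some} approximate trajectories along which $u$ behaves correctly, and we compare $S$ with them on short time intervals. The main error is a covariance between the separation of the two processes and the increment of $\partial_xu(\cdot,S)$. By starting the comparison trajectory at a displaced point, we also learn that $\partial_xu(\cdot,S)$ is nearly a martingale. This bounds its quadratic variation by induction over dyadic scales, and so controls the covariance.

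\subsection{Localization\label{LOC}}

Fix $T'\in(t,T)$ and $R_0>|x|$. Let $\zeta$ be the minimum of $T'$ and the first time at which $|S|$ or $\int_t^\cdot|b_r|\,dr$ reaches $R_0$. It suffices to prove (\ref{chain}) up to $\zeta$. Let $K$ be the closed ball of radius $R_0+1$ about $0$.

Take $\chi=\chi_0^4$, where $\chi_0\in C_c^\infty(\R^n)$ equals $1$ near $K$. Replace $u$ and $h$ by
\[
\chi u\qquad\text{and}\qquad\chi h+\langle B^*\partial_x\chi,B^*\partial_xu\rangle+uL\chi .
\]
Multiply $B$ by a smooth cut-off equal to $1$ near the support of $\chi$. Nothing changes on $K$.

In case (a) the new equation holds on all of $\R^n$. Indeed, let $\chi u-\varphi$ have a local maximum, equal to $0$, at $(t_0,x_0)$. If $\chi(x_0)>0$, use $\varphi/\chi$ as a test function for $u$ and apply the product rule. If $\chi(x_0)=0$, then $\chi u=O(|x-x_0|^4)$ and the new $h$ vanishes at $(t_0,x_0)$. At that point $\partial_t\varphi=0$ and $\partial_{xx}\varphi\ge0$, so $L\varphi\ge0$. Minima are treated in the same way.

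From now on $u$, $h$, $B$ are defined on $[0,T']\times\R^n$, have compact support in $x$, and satisfy Hypothesis \ref{hp:mod} globally. Put
\[
\lambda(r)=r^2/\omega(r)^2,\qquad\lambda(0)=0.
\]
Then $\lambda(r)/r$ is nondecreasing and $\lambda(r)/r^2$ is nonincreasing. So $\lambda$ is an increasing homeomorphism of $[0,\infty)$. Let $R$ be its inverse, and let
\[
f(w)=\omega(R(w))^2=R(w)^2/w .
\]
The function $f$ is nondecreasing, while $f(w)/w=(R(w)/w)^2$ is nonincreasing. For $0<c\le1$ we have $R(cw)\le\sqrt c\,R(w)$, and hence
\begin{equation}\label{scal}
f(cw)\le c^\delta f(w).
\end{equation}
For $w$ in a bounded set it follows that
\begin{equation}\label{elem}
w\le CR(w),\qquad C^{-1}w\le f(w)\le Cw^\delta,\qquad\lambda(w)\le Cw .
\end{equation}
The first order Taylor remainder of $u$ in $x$, for an increment of length at most $r$, is bounded by $\Phi(r)=r\,\osc(\partial_xu;r)$. By Hypothesis \ref{hp:mod} and the boundedness of $\partial_xu$, for every $\varepsilon>0$ and all $r\ge0$,
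\begin{equation}\label{Phi}
\Phi(r)\le C\lambda(r),\qquad\Phi(r)\le\varepsilon\lambda(r)+C_\varepsilon r^2 .
\end{equation}

\subsection{The comparison trajectories}

\begin{Lemma}\label{lm:traj}
Let $t\le s<s'\le T'$ and $\eta>0$, and let $\vartheta$ be a stopping time with values in $[s,s']$. Let $\xi\in\R^n$ and $\varsigma\in\{-1,1\}$ be $\mathcal F_s$-measurable. There is an adapted process $Y_r=\xi+\int_s^r\Sigma\,dW$ with $|\Sigma_r-B(r,Y_r)|\le\eta$ such that
\[
\varsigma\,\E_s\Big[u(\vartheta,Y_\vartheta)-u(s,\xi)-\int_s^\vartheta h(r,Y_r)\,dr\Big]\le\eta+C_*\mathbb P_s\big(Y([s,\vartheta])\not\subset K\big).
\]
The constant $C_*$ depends only on $u$ and $h$. In case (a) we have $C_*=0$, and $B$ need only be bounded and uniformly continuous.
\end{Lemma}

\textbf{Proof.} Write $X_r=u(r,Y_r)-\int_s^rh(r',Y_{r'})\,dr'$.

\emph{Case (a).} We may treat the events $\{\varsigma=\pm1\}$ separately, and we may change the sign of $(u,h)$. So assume $\varsigma=-1$.

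First let $\vartheta=s'$. Given $\varepsilon>0$, choose $\bar B,\bar h,g$ as in Theorem \ref{th:DP} with
\[
|\bar B-B|\le\eta/2,\qquad h-\varepsilon\le\bar h\le h,\qquad u(s',\cdot)\le g\le u(s',\cdot)+\varepsilon .
\]
Let $\mathcal A=\{|a|\le\eta/2\}$. Since $B-\bar B$ takes values in $\mathcal A$, Theorem \ref{th:DP} applies to $u$. For each deterministic starting point it gives a control with
\[
\E[X_{s'}-X_s]>-(2+T)\varepsilon .
\]
By continuity the same control works for all nearby starting points. Thus $\R^n$ is a countable union of disjoint Borel sets, on each of which one control works. Use the control of the set containing $\xi$. The controls and the increments of $W$ after $s$ are independent of $\mathcal F_s$, so $\E_s[X_{s'}-X_s]\ge-(2+T)\varepsilon$. Note that $\varepsilon$ is not tied to $\eta$.

For general $\vartheta$, apply this construction successively on the intervals of a partition of $[s,s']$. Let $\bar\vartheta$ be the first point of the partition that is not smaller than $\vartheta$. The function $u$ is bounded and uniformly continuous, $h$ is bounded, and $|\Sigma|\le\sup|B|+\eta$. Hence $\E_s|X_{\bar\vartheta}-X_\vartheta|\le\eta/2$ for a fine enough partition, whatever $\varepsilon$ is. Fix such a partition. Summing the one-step inequalities up to $\bar\vartheta$, with $\varepsilon$ small, gives $\E_s[X_{\bar\vartheta}-X_s]\ge-\eta/2$.

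\emph{Case (b).} Let $\bar B$ be a mollification of $B$ in $x$ with $|\bar B-B|\le\varepsilon\le\eta$, and solve $dY=\bar B(r,Y)\,dW$. Let $\vartheta'$ be the minimum of $\vartheta$ and the exit time of $Y$ from $K$. It\^o's formula for $u_i$ gives
\[
|\E_s[X_{\vartheta'}-X_s]|\le2\sup_{[0,T']\times K}|u_i-u|+\int_0^{T'}\sup_K|Lu_i-h|\,dr+C_i\varepsilon .
\]
This is at most $\eta$ if we choose $i$ large and then $\varepsilon$ small. Finally $X_\vartheta-X_{\vartheta'}$ is bounded by a constant, and it vanishes unless $Y$ leaves $K$ during $[s,\vartheta]$.\qed

\subsection{The estimates on dyadic partitions}

For $N\ge0$ put $\tau=\tau_N=2^{-N}(T'-t)$, $s_j=t+j\tau$, $\zeta_j=s_j\wedge\zeta$ and $\E_j=\E_{s_j}$. The dependence on $N$ is left implicit. Define
\[
p_j=\partial_xu(\zeta_j,S_{\zeta_j}),\qquad e_j=\E_j[p_{j+1}-p_j],\qquad D_j=\big(\E_j|p_{j+1}-p_j|^2\big)^{1/2},
\]
\[
d_j=\E_j\Big[u(\zeta_{j+1},S_{\zeta_{j+1}})-u(\zeta_j,S_{\zeta_j})-\int_{\zeta_j}^{\zeta_{j+1}}\big(h(r,S_r)+\langle p_{j+1},b_r\rangle\big)dr\Big].
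\]
We want to show that $\sum_j\E|d_j|\to0$. Since $b$ is only integrable, we measure the length of a step by
\[
G_j=\int_{s_j}^{s_{j+1}}\big(1+\sup_{x}|h(r,x)|+|b_r|I_{\{r<\zeta\}}\big)dr,\qquad w_j=\E_jG_j\ge\tau .
\]
The sum $\sum_jG_j$ is bounded by a constant, and $\max_jG_j\to0$ a.s.\ as $N\to\infty$. Constants below are deterministic and do not depend on $N$ or $j$.

\begin{Lemma}\label{lm:step}
For every $\theta\in(0,1)$ there are a constant $\Lambda\ge1$ and random variables $\mu_j,Q_j\ge0$ such that, with $\rho_j=\Lambda R(w_j)$,
\begin{equation}\label{step}
|d_j|+\rho_j|e_j|\le\mu_jD_j+Q_j,
\end{equation}
\begin{equation}\label{mu}
\mu_j\le\theta\rho_j,\qquad\mu_j^2\le Cf(\tau)w_j,
\end{equation}
\begin{equation}\label{Q}
Q_j\le Cw_j,\qquad\lim_{N\to\infty}\sum_j\E Q_j=0 .
\end{equation}
\end{Lemma}

\textbf{Proof.} On $\{\zeta\le s_j\}$ we have $d_j=0$ and $e_j=0$, and we set all the quantities defined below equal to zero. We argue on $\{\zeta>s_j\}\in\mathcal F_{s_j}$.

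\emph{Step 1: the inequality (\ref{step}).} Let $\varsigma=\pm1$ be the sign of $d_j$, with $\varsigma=1$ if $d_j=0$. Let $q=\varsigma\rho_je_j/|e_j|$, with $q=0$ if $e_j=0$. Take $Y$ from Lemma \ref{lm:traj} on $[s_j,s_{j+1}]$, with this sign and with
\[
\xi=S_{s_j}+q,\qquad\vartheta=\zeta_{j+1}\vee s_j,\qquad\eta=\tau^2 .
\]
For $r\in[s_j,\vartheta]$,
\[
Y_r-S_r=q-\int_{s_j}^rb_{r'}\,dr'+M_r,\qquad M_r=\int_{s_j}^r\big(\Sigma_{r'}-B(r',S_{r'})\big)dW_{r'} .
\]
Put $\mu_j=(\E_j|M_\vartheta|^2)^{1/2}$. Let $M^*$ and $\Delta_j$ be the suprema of $|M|$ and $|Y-S|$ on $[s_j,\vartheta]$. Then, using Doob's inequality,
\begin{equation}\label{Delta}
\Delta_j\le\rho_j+G_j+M^*,\qquad\E_j(M^*)^2\le4\mu_j^2 .
\end{equation}
Expand $u(\vartheta,\cdot)$ around $S_\vartheta$ and $u(s_j,\cdot)$ around $S_{s_j}$. Since $\E_jM_\vartheta=0$, the conditional expectation in Lemma \ref{lm:traj} equals
\[
d_j+\langle e_j,q\rangle+\E_j\langle p_{j+1}-p_j,M_\vartheta\rangle,
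\]
up to an error of at most $2\E_j\Phi(\Delta_j)+I_j$, where
\[
I_j=\E_j\int_{s_j}^\vartheta|h(r,Y_r)-h(r,S_r)|\,dr .
\]
Moreover $Y$ can leave $K$ during $[s_j,\vartheta]$ only if $\Delta_j\ge1$. Multiplying by $\varsigma$ and using the Cauchy-Schwarz inequality, we get (\ref{step}) with
\[
Q_j=\tau^2+2\E_j\Phi(\Delta_j)+I_j+C_*\E_j\Delta_j^2 .
\]

\emph{Step 2: the bounds (\ref{mu}).} We have $\omega(\Delta_j)^2\le\omega(\rho_j)^2(1+\Delta_j/\rho_j)$. By (\ref{elem}), $\eta^2\le Cf(w_j)\le C\omega(\rho_j)^2$. By (\ref{elem}) and (\ref{Delta}), $\E_j\Delta_j\le C\rho_j+2\mu_j$. The It\^o isometry therefore gives
\begin{equation}\label{iso}
\mu_j^2\le C_0\,\tau\,\omega(\rho_j)^2(1+\mu_j/\rho_j)\le C_0\Lambda\,\tau f(w_j)(1+\mu_j/\rho_j),
\end{equation}
where $C_0$ does not depend on $\Lambda$. Now $\tau f(w_j)\le w_jf(w_j)=\Lambda^{-2}\rho_j^2$, so
\[
(\mu_j/\rho_j)^2\le C_0\Lambda^{-1}(1+\mu_j/\rho_j).
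\]
Fix $\Lambda$ so large that this forces $\mu_j\le\theta\rho_j$. Constants may now depend on $\Lambda$. Since $f(w)/w$ is nonincreasing, $\tau f(w_j)\le f(\tau)w_j$, and (\ref{iso}) gives the second bound in (\ref{mu}).

\emph{Step 3: the bounds (\ref{Q}).} We have
\[
\lambda(\Delta_j)\le9\big(\lambda(\rho_j)+\lambda(G_j)+\lambda(M^*)\big),
\]
with $\lambda(\rho_j)\le\Lambda^2w_j$, $\lambda(G_j)\le CG_j$ and $\lambda(M^*)\le\lambda(\rho_j)(1+(M^*/\rho_j)^2)$. Also $\rho_j^2\le Cw_j^{1+\delta}\le C\E_jG_j^{1+\delta}$, by (\ref{elem}) and Jensen's inequality. Together with (\ref{Delta}) and $\mu_j\le\rho_j$, this yields
\[
\E_j\lambda(\Delta_j)\le Cw_j,\qquad\E_j\Delta_j^2\le C\E_jG_j^{1+\delta}\le Cw_j .
\]
As $I_j\le2w_j$, the first inequality in (\ref{Phi}) gives $Q_j\le Cw_j$. By dominated convergence,
\[
\sum_j\E\Delta_j^2\le C\,\E\max_jG_j^\delta\longrightarrow0 .
\]
Use the second inequality in (\ref{Phi}), and split $I_j$ according to whether $\Delta_j\le\varepsilon$. For every $\varepsilon>0$ we get
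\[
\sum_j\E Q_j\le T\tau+C\varepsilon+\int_0^{T'}\osc(h(r,\cdot);\varepsilon)\,dr+C_\varepsilon\sum_j\E\Delta_j^2 .
\]
Let $N\to\infty$ and then $\varepsilon\to0$.\qed

\begin{Lemma}\label{lm:var}
Let $A_N=\sum_j\E|p_{j+1}-p_j|^2$. Then $f(\tau_N)A_N\to0$.
\end{Lemma}

\textbf{Proof.} Choose $\theta>0$ with $1-3\theta>2^{-\delta}$. By Lemma \ref{lm:step}, $|e_j|\le\theta D_j+Q_j/\rho_j$, and
\[
\frac{Q_j^2}{\rho_j^2}\le\frac{CQ_jw_j}{R(w_j)^2}=\frac{CQ_j}{f(w_j)}\le\frac{CQ_j}{f(\tau_N)} .
\]
Hence $P_N=\sum_j\E|e_j|^2$ satisfies
\[
\sqrt{P_N}\le\theta\sqrt{A_N}+\sqrt{\varepsilon_N/f(\tau_N)},\qquad\varepsilon_N:=C\sum_j\E Q_j\to0 .
\]
Each increment at level $N-1$ is the sum of two increments at level $N$. Conditioning at the midpoint gives
\begin{align*}
A_{N-1}&=A_N+2\sum_i\E\langle p_{2i+1}-p_{2i},e_{2i+1}\rangle\\
&\ge A_N-2\sqrt{A_NP_N}\ \ge\ (1-3\theta)A_N-\frac{\varepsilon_N}{\theta f(\tau_N)} .
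\end{align*}
Multiply by $f(\tau_N)$ and use (\ref{scal}). The finite numbers $a_N=f(\tau_N)A_N$ satisfy
\[
(1-3\theta)a_N\le2^{-\delta}a_{N-1}+\varepsilon_N/\theta .
\]
Since $2^{-\delta}/(1-3\theta)<1$ and $\varepsilon_N\to0$, it follows that $a_N\to0$.\qed

\subsection{Conclusion}

\textbf{Proof of Theorem \ref{th:chain}.} By Lemmas \ref{lm:step} and \ref{lm:var},
\[
\sum_j\E|d_j|\le\Big(\sum_j\E\mu_j^2\Big)^{1/2}A_N^{1/2}+\sum_j\E Q_j\le C\big(f(\tau_N)A_N\big)^{1/2}+\sum_j\E Q_j\to0 .
\]
Consider the bounded continuous process
\[
Z_s=u(s\wedge\zeta,S_{s\wedge\zeta})-u(t,x)-\int_t^{s\wedge\zeta}\big(h(r,S_r)+\langle\partial_xu(r,S_r),b_r\rangle\big)dr .
\]
By continuity of $\partial_xu(\cdot,S)$ and dominated convergence,
\[
\sum_j\E\big|\E_j[Z_{s_{j+1}}-Z_{s_j}]-d_j\big|\le\E\sum_j\int_{\zeta_j}^{\zeta_{j+1}}|p_{j+1}-\partial_xu(r,S_r)|\,|b_r|\,dr\to0 .
\]
Thus $\E_s[Z_{s'}-Z_s]=0$ for all dyadic points $s<s'$, and so $Z$ is a martingale.

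It remains to identify $Z$. The continuous martingale
\[
Z'=Z-\int_t^{\cdot\wedge\zeta}\langle\partial_xu(r,S_r),B(r,S_r)\,dW_r\rangle
\]
differs from the stopped process of Theorem \ref{th:FD} by a continuous process of bounded variation. It therefore has zero covariation with every continuous local martingale, itself included. Hence $Z'=0$, which is (\ref{chain}) up to $\zeta$.\qed

\textbf{Proof of Theorem \ref{th:main}.} Let $t<T$. Apply Theorem \ref{th:chain} to equation (\ref{lin}) and to $S=y$. For $s<T$ we obtain the pathwise identity
\begin{equation}\label{path}
\begin{split}
v(s,y(s))=v(t,x)&+\int_t^s(\Gamma-l)(r,y(r),z(r))\,dr\\
&+\int_t^s\langle\partial_xv(r,y(r)),B(r,y(r))\,dW(r)\rangle .
\end{split}
\end{equation}
Stop at the time $\zeta$ of Subsection \ref{LOC}. Then $\int_t^\zeta|\Gamma-l|\,dr$ is bounded and the stochastic integral has mean zero. So, in $(-\infty,+\infty]$,
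\begin{equation}\label{stop}
\E\Big[v(\zeta,y(\zeta))+\int_t^\zeta l\,dr\Big]=v(t,x)+\E\int_t^\zeta\Gamma\,dr .
\end{equation}
Let $R_0\uparrow\infty$ and $T'\uparrow T$, so that $\zeta\uparrow T$. By (\ref{adm}) we may use dominated convergence for $v$ and $l^-$. We use monotone convergence for $l^+$ and $\Gamma$. This gives (\ref{fund}). Statements (i) and (ii) follow because $\Gamma\ge0$.\qed

\begin{Remark}\label{rm:ext}
The same argument covers three variants.
\begin{itemize}
\item The data may be only measurable in time if $v$ is a quasi-strong solution of (\ref{lin}). One uses case (b) of Theorem \ref{th:chain}.
\item Theorem \ref{th:chain} is local. For a viscosity solution in $[0,T)\times\mathcal O$, with $\mathcal O$ open, one takes the cut-offs in $C_c^\infty(\mathcal O)$ and gets (\ref{path}) before the exit time from $\mathcal O$.
\item In the discounted infinite horizon problem with bounded running cost and bounded $v\in C^1(\R^n)$, one applies (\ref{fund}) to $e^{-ct}v(x)$, where $c>0$ is the discount rate, and lets $T\to\infty$.
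\end{itemize}
\end{Remark}

\section{Necessary conditions and optimal feedbacks\label{FEED}}

By (\ref{fund}), the condition in (ii) is also necessary at every point where $v=V$. For compact $U$ this equality needs neither an optimal feedback nor a Lipschitz drift.

\begin{Proposition}
In addition to the assumptions of Theorem \ref{th:main}, let $U$ be compact and let $F_1$, $l$ be continuous. Suppose that $|F_0|+|F_1|+|B|\le C(1+|x|)$ and $|l|\le C(1+|x|^k)$. Let $G:[0,T)\times\R^n\to U$ be a Borel map with $\Gamma(t,x,G(t,x))=0$; one exists by measurable selection.
\begin{enumerate}
\item[(i)] We have $v=V$. In particular, at most one viscosity solution has the properties required in Theorem \ref{th:main}.
\item[(ii)] An admissible pair is optimal if and only if $\Gamma(s,y(s),z(s))=0$ for a.e.\ $s$, almost surely.
\item[(iii)] Every weak solution of (\ref{state}) with $z(s)=G(s,y(s))$ is optimal. Such a solution exists if $G$ is continuous in $x$.
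\end{enumerate}
\end{Proposition}

\textbf{Proof.} We use Skorokhod's theorem: an equation whose coefficients are Borel, continuous in $x$ and of linear growth has a weak solution for every initial law.

On the partition $(s_j)$ of $[t,T]$ into $N$ equal intervals, put $z^N(s)=G(s_j,y^N(s_j))$ for $s\in[s_j,s_{j+1})$. On each interval the couple $(y^N,z^N)$ obeys an equation with continuous coefficients. We obtain it from Skorokhod's theorem, gluing the pieces by conditioning on $(y^N(s_j),z^N(s_j))$. All moments of $\sup|y^N|$ are bounded uniformly in $N$, and $\E|y^N(s')-y^N(s)|^2\le C|s'-s|$.

Apply (\ref{stop}) to this pair, with $R_0$ and $T'$ fixed. The function $\Gamma$ is uniformly continuous on $[t,T']\times\{|x|\le R_0\}\times U$, and it vanishes along the pair at the times $s_j$. So the right hand side of (\ref{stop}) tends to $v(t,x)$ as $N\to\infty$. By the moment bounds and the continuity of $v$, the left hand side tends to $J(t,x;y^N,z^N)$ as $R_0\to\infty$ and $T'\to T$, uniformly in $N$. Hence $V\le v$, which proves (i). The other statements follow from (\ref{fund}) and Skorokhod's theorem.\qed

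\section{Sharpness of the hypothesis\label{SHARP}}

\subsection{The counterexample}

As in Girsanov's example of nonuniqueness \cite{Gi}, the noise will vanish at a single point. The uncontrolled drift sweeps the state past that point, and this allows a smooth approximation of $v$. The control, however, can hold the state there.

\medskip
\textbf{Proof of Theorem \ref{th:sharp}.} \emph{Step 1: the data.} Let $\kappa_0(r)=r/\omega(r)^2$ and $\kappa(r)=\int\kappa_0(re^s)\varphi(s)\,ds$, where $\varphi$ is a smooth probability density supported in $[-1,1]$. Since $\kappa_0$ is nondecreasing and $\kappa_0(r)/r$ is nonincreasing, the smooth function $\kappa$ satisfies
\[
e^{-1}\kappa_0\le\kappa\le e\kappa_0,\qquad0\le\kappa'\le\kappa/r,\qquad|\kappa''|\le C\kappa/r^2,\qquad\kappa(0+)=0 .
\]
For $x\in\R^3$ write $r=|x|$ and put $\Psi(x)=\int_0^r\kappa(s)\,ds$. Then $\Psi\in C^1(\R^3)$ is smooth away from $0$, has at most quadratic growth, and satisfies $r\kappa/2\le\Psi\le r\kappa$.

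Let $\nabla'$ and $\Delta'$ be the gradient and the Laplacian in $(x_1,x_2)$. With $\alpha=(x_1^2+x_2^2)/r^2$,
\[
\Delta'\Psi=(2-\alpha)\frac\kappa r+\alpha\kappa'\in\Big[\frac\kappa r,\frac{2\kappa}r\Big].
\]
Define $\sigma=(2/\Delta'\Psi)^{1/2}$ for $x\ne0$, and $\sigma(0)=0$. Away from $0$ we have
\begin{equation}\label{sig}
\tfrac12\sigma^2\Delta'\Psi=1,\qquad\sigma^2|\nabla'\Psi|^2\le2r\kappa\le4\Psi,
\end{equation}
and also $\sigma\le C\omega(r)$ and $|\partial_x\sigma|\le C\omega(r)/r$. The last two bounds give $|\sigma(x)-\sigma(x')|\le C\omega(|x-x'|)$: use the bound on $\partial_x\sigma$ if $|x-x'|\le|x|/2$, and the bound on $\sigma$ otherwise. In the same way $\osc(\partial_x\Psi;\cdot)\le C\kappa_0$.

Take $U=[0,1]$, $F_0=(0,0,1)$, $F_1=(0,0,-z)$ and the state equation
\[
dy_1=\sigma(y)\,dW_1,\qquad dy_2=\sigma(y)\,dW_2,\qquad dy_3=(1-z)\,ds .
\]
The two problems correspond to the two signs in
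\[
v=\pm(\Psi(x)+T-t),\qquad\phi=\pm\Psi,\qquad l(x,z)=\mp(1-z)\partial_3\Psi(x).
\]
Hypothesis \ref{hp:data} holds with $k=2$. We have $H^0_{CV}(t,x,\partial_xv;z)=-\partial_3v$ for every $z$. Thus $\Gamma\equiv0$, and for this $v$ equation (\ref{HJB}) reads $\mathcal L_0v=\partial_3v$.

\emph{Step 2: $v$ is a strong solution.} By linearity it suffices to take the sign $+$. We use a logarithmic cut-off in the variable $g=(\Psi^2+x_3^2)^{1/2}$. Away from $0$,
\[
\nabla'g=\frac\Psi g\nabla'\Psi,\qquad\Delta'g=\frac\Psi g\Delta'\Psi+\frac{x_3^2}{g^3}|\nabla'\Psi|^2,\qquad|\partial_3g|\le1+|\partial_3\Psi| .
\]
So on the bounded set $\{0<g\le1\}$, by (\ref{sig}),
\begin{equation}\label{gb}
|\mathcal L_0g|\le C,\qquad\sigma^2|\nabla'g|^2\le\sigma^2|\nabla'\Psi|^2\le4g,\qquad|\Psi-x_3|\le2g .
\end{equation}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\chi_i(s)=\chi(i^{-1}\log s)$ and $\chi_i(0)=0$. Then $|\chi_i'(s)|\le C/(is)$ and $|\chi_i''(s)|\le C/(is^2)$. Define
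\[
v_i=\chi_i(g)(\Psi-x_3)+x_3+T-t .
\]
This function is smooth, because $\chi_i(g)$ vanishes near the origin. It equals $v$ where $g\ge e^{-i}$, and $|v_i-v|\le2e^{-i}$. We have $\mathcal L_0(x_3+T-t)=0$ and, away from $0$, $\mathcal L_0(\Psi-x_3)=\partial_3\Psi$. Therefore
\begin{align*}
\mathcal L_0v_i-\partial_3v={}&(\chi_i(g)-1)\partial_3\Psi+\chi_i'(g)\,\sigma^2\langle\nabla'g,\nabla'\Psi\rangle\\
&+(\Psi-x_3)\Big(\chi_i'(g)\mathcal L_0g+\tfrac12\chi_i''(g)\,\sigma^2|\nabla'g|^2\Big).
\end{align*}
The first term tends to $0$ uniformly, since $\partial_3\Psi$ is continuous and vanishes at the origin. By (\ref{gb}) the other terms are bounded by $C/i$. So $v$ is a strong solution.

\emph{Step 3: the conclusions fail.} Start from $(t,x)=(0,0)$. The pair $y\equiv0$, $z\equiv1$ is admissible and has cost $0$ in both problems.

With the sign $+$ we get $V(0,0)\le0<T=v(0,0)$, so (i) is false.

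With the sign $-$, take any weak solution for the control $z\equiv0$. It has moments of all orders, and $y_3(s)=s$ keeps it away from the origin for $s>0$. The classical It\^o formula on $[\varepsilon,T]$, with $\varepsilon\to0$, shows that its cost is $v(0,0)=-T$. So the pair $y\equiv0$, $z\equiv1$ is not optimal, although $\Gamma\equiv0$.\qed

\subsection{The case of pathwise uniqueness}

\begin{Proposition}\label{pr:uniq}
Let $F_0$ and $F_1$ be bounded and continuous, and let $B$ be bounded and uniformly continuous. Suppose that, on any time interval, two solutions of (\ref{state}) with the same initial datum, Brownian motion and control process coincide. Then Theorem \ref{th:main} holds without Hypothesis \ref{hp:mod}.
\end{Proposition}

\textbf{Proof.} Fix an admissible pair $(y,z)$ and a sign $\varsigma$, and write $F=F_0+F_1$. Localize equation (\ref{lin}) as in Subsection \ref{LOC}, leaving $B$ unchanged, and call the result $Lu=h$.

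On the dyadic partition of $[t,T']$ define $y^N$ recursively, starting from $x$. On $[s_j,s_{j+1})$ it is the process $Y$ of Lemma \ref{lm:traj} with $\xi=y^N(s_j)$, $\vartheta=s_{j+1}$ and $\eta=\tau^2$. At the right endpoint,
\[
y^N(s_{j+1})=Y_{s_{j+1}}+\int_{s_j}^{s_{j+1}}F(r,Y_r,z(r))\,dr .
\]
Then $y^N$ solves the integral form of (\ref{state}) up to an error that tends to $0$ u.c.p.

We now use the compactness argument of \cite{GK}. Regard $z$ as a random element of the Polish space of measurable $U$-valued paths, with convergence in measure. The coefficients are bounded, so the laws of $(y^N,y,W,z)$ are tight and the limits of $y^N$ are continuous. The coefficients are continuous, so under any limit law the first two components solve (\ref{state}) with the same Brownian motion and control. They therefore coincide, and $y^N\to y$ u.c.p.

Let
\[
Z^N_s=u(s,y^N(s))-\int_t^s\big(h+\langle\partial_xu,F\rangle\big)(r,y^N(r),z(r))\,dr,
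\]
and define $Z$ in the same way with $y$. Lemma \ref{lm:traj} and the uniform continuity of $\partial_xu$ give $\varsigma\,\E_j[Z^N_{s_{j+1}}-Z^N_{s_j}]\le o(\tau)$, where $o(\tau)$ is deterministic and independent of $j$. By bounded convergence $\varsigma Z$ is a supermartingale. Since both signs are allowed, $Z$ is a martingale. Theorem \ref{th:FD} identifies it as before. This gives (\ref{path}), and the rest of the proof of Theorem \ref{th:main} is unchanged.\qed

\section{Comparison with earlier verification results\label{COMP}}

\subsection{The results for strong solutions}

In \cite[Theorem 4.9]{GR2} the coefficient $B$ is Lipschitz in $x$, so Hypothesis \ref{hp:mod} is automatic. Theorem \ref{th:main} shows that the alternative (i)--(ii) in \cite[Hypothesis 4.7]{GR2} can be deleted. So can the growth condition on $\partial_xv$ and the Lipschitz conditions on the drift. The moment bound in (\ref{adm}) serves only to take expectations, a step at which it is also used in \cite{GR2}. The pathwise identity (\ref{path}) does not need it.

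For the advertising model of \cite[Section 7]{GR2}, the convergence of the gradients was checked only in a case with an explicit solution. No such check is now required.

Likewise, for the Lipschitz diffusion coefficients used in the games of \cite{CR2}, Theorem \ref{th:chain} gives the chain rule for quasi-strong solutions with neither the Novikov condition nor the convergence of gradients. On the other hand, the chain rule \cite[Theorem 4.3]{GR2} is stated for merely continuous diffusion coefficients. Theorem \ref{th:sharp} shows that in this generality some additional assumption is necessary.

\subsection{The results for viscosity solutions}

For Lipschitz data, the equality $v=V$ is a standard consequence of the comparison principle \cite{FS}. For uncontrolled equations, comparison is used in \cite{BS} to show that a viscosity solution is a martingale along the diffusion, and in \cite{CK} to prove uniqueness for martingale problems. Proposition \ref{pr:uniq} is in the spirit of these works. Freezing the gradient to obtain a linear equation, as in (\ref{lin}), is also a known device; see \cite{GR2,dFSW}. Theorem \ref{th:chain} differs from these results in that it holds along every solution, for any integrable adapted drift, even where uniqueness in law fails.

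Trading regularity of a solution against regularity of $B$ is an idea from the comparison theory of Ishii and Lions \cite{IL}. In the H\"older scale, a one-step estimate with $D_j$ of order $\tau^{\beta/2}$ leads only to the condition $\gamma>(1-\beta)/(2-\beta)$. Lemma \ref{lm:var} lowers it to $\gamma>(1-\beta)/2$, which is optimal by Theorem \ref{th:sharp}.

\end{document}
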